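\documentclass[notitlepage,prd,10pt,aps]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Fp}{F^{\parallel}}
\newcommand{\dr}{\mathsf{d}}
\newcommand{\FT}[1]{[#1]_{FT}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title{Mechanical properties of the $\Omega$ baryon from model-independent results on its gravitational form factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gravitational form factors (GFFs) of the $\Omega^-$ baryon are known from QCD sum rules and quark--diquark models, and its stability has been assessed with local criteria that lack a proof. We study the GFFs in three limits in which QCD is under control and test these criteria without any fit. Two-pion unitarity fixes the large-distance ratios of the energy, pressure and shear force distributions. In particular $s_2/s_3\to-1/2$, so the two quadrupole shear forces cannot both be positive. At short distances we derive the sum rule $\int_0^\infty dr\,s_3(r)/r=0$, which excludes the positive $s_3(r)$ reported in the sum rule analysis. For heavy valence quarks we obtain the leading GFFs from the three-quark Coulomb problem and prove that its D-term obeys $\mathcal D_0>6.8$. Thus QCD contains stable baryons, of spin 3/2 and of spin 1/2, that violate both monopole stability criteria. Finally, the averaged null energy condition gives a lower bound on the D-term in terms of the mass radius and two quadrupole moments, valid at any quark mass.
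\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How energy, spin and stress are distributed inside a hadron is a basic question of quantum chromodynamics (QCD). This information is carried by the gravitational form factors (GFFs), which describe the matrix elements of the energy-momentum tensor (EMT)~\cite{Polyakov,PS}. For spin 3/2 the conserved EMT has seven GFFs~\cite{Cotogno,KimSun}. They define monopole ($n=0$) and quadrupole ($n=2,3$) pressures $p_n(r)$ and shear forces $s_n(r)$, together with generalized D-terms $\mathcal D_n$~\cite{PP}. For the $\Delta$ baryon they have been studied in the Skyrme model, on the lattice and in chiral effective theory~\cite{KimSun,Pefkou,DeltaEFT}, and their light-front form has been worked out recently~\cite{Lee}.

The $\Omega^-$ is the natural system for such studies, since it has no strong decays. Its GFFs have been calculated in a quark--diquark model~\cite{Fu} and, by Dehghan and Azizi, from QCD sum rules~\cite{DA}. The two approaches disagree on the sign of $\mathcal D_0$. Reference~\cite{DA} gives the most complete mechanical analysis. It extends the GFFs to all momentum transfers with $p$-pole fits and applies the local stability criteria~\cite{Perevalova,PS}
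\begin{equation}\label{eq:criteria}
s_n(r)>0,\qquad \Fp_n(r)\equiv p_n(r)+\tfrac23 s_n(r)>0
\end{equation}
to each multipole. It finds that they hold for $n=0,3$ and fail for $n=2$, and that the two quadrupole components roughly mirror each other. Its authors point out that the distributions depend on the fit ansatz. They leave open whether Eq.~\eqref{eq:criteria} is valid for hadrons of spin 1/2 and higher.

Outside QCD the monopole criteria are known to fail. The hydrogen atom has a positive D-term~\cite{JiLiu}, and Freese has shown that abelian vector fields contribute positively to the D-term of two-body bound states~\cite{Freese}. He suggests that the negative D-terms of hadrons arise from the non-abelian nature of the strong force. We know of no corresponding result for a baryon.

In this work we replace the fit ansatz by QCD at large distances, at short distances and at large quark mass. We show that the mirror pattern is required at large distances, and that $s_3(r)>0$ is impossible. We answer the open question in the negative by exhibiting stable baryons with $\mathcal D_0>0$. We also derive an inequality that does hold for every spin-3/2 hadron. The inputs are analyticity and unitarity, the QCD counting rules, nonrelativistic power counting and the averaged null energy condition (ANEC). We do not obtain new values of the GFFs at intermediate momentum transfer for the physical strange-quark mass. Throughout, isospin is exact and the electroweak interactions are switched off.

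The paper proceeds as follows. Section~\ref{sec:general} fixes the notation. Section~\ref{sec:limits} derives the GFFs in the three limits, and Sec.~\ref{sec:bound} gives the positivity bound. The mechanical properties are obtained in Sec.~\ref{sec:mech}, and Sec.~\ref{sec:con} concludes. Two appendices contain the longer calculations.

\section{GFFs of spin-3/2 particles}\label{sec:general}

We use the symmetric EMT of quarks and gluons and the conventions of Refs.~\cite{KimSun,DA}. In the Breit frame $\Delta=p'-p=(0,\bm\Delta)$, $t=-Q^2=-\bm\Delta^2$, $\tau=Q^2/4m^2$ and $E=m\sqrt{1+\tau}$. As matrices in spin space,
\begin{align}
\langle T^{00}\rangle&=2mE\,\big[\varepsilon_0+\hat Q_\Delta\,\varepsilon_2\big],\qquad
\langle T^{0i}\rangle=2mE\,i\epsilon^{ikl}\Big[\frac{\Delta^l}{m}\hat S^k\mathcal J_1+\frac{Q^3}{m^3}Y_3^{lpq}\hat O^{kpq}\mathcal J_3\Big],\nonumber\\
\langle T^{ij}\rangle&=2mE\Big[\frac{\Delta^i\Delta^j+t\,\delta^{ij}}{4m^2}\big(D_0+\hat Q_\Delta D_3\big)
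+\frac{\hat Q^{ik}\Delta^j\Delta^k+\hat Q^{jk}\Delta^i\Delta^k+t\,\hat Q^{ij}-m^2\delta^{ij}\hat Q_\Delta}{2m^2}\,D_2\Big].\label{eq:Breit}
\end{align}
Here $\hat Q^{ij}=\frac12\{\hat S^i,\hat S^j\}-\frac54\delta^{ij}$, $\hat Q_\Delta=\hat Q^{kl}\Delta^k\Delta^l/m^2$, $\hat O$ is the octupole operator, and $Y_3$ is the rank-3 irreducible tensor built from $\bm\Delta/Q$. The seven multipole form factors are combinations of the covariant GFFs $F_{i,k}(t)$ with coefficients polynomial in $t$. Poincar\'e invariance gives $\varepsilon_0(0)=2\mathcal J_1(0)=1$.

Let $\FT{f}$ be the three-dimensional Fourier transform of $f(t)$, and let $\dr=r^{-1}d/dr$. The energy densities are $\varepsilon_0(r)=m\FT{\varepsilon_0}$ and $\varepsilon_2(r)=-r^2\dr^2\FT{\varepsilon_2}/m$. The stress distributions are defined by $\Fp_n=\dr\tilde D_n/2m$ and $s_n=-r^2\dr^2\tilde D_n/4m$, where
\begin{equation}
\tilde D_0=\FT{D_0},\qquad
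\tilde D_2=\FT{D_2}+\frac{r^2\dr^2-\dr}{m^2}\FT{D_3},\qquad
\tilde D_3=-\frac{2(r^2\dr^2-2\dr)}{m^2}\FT{D_3}.
\end{equation}
Since $\dr\,r^2=r^2\dr+2$, these definitions reduce to
\begin{equation}\label{eq:Fn}
\Fp_3=-\frac{r^2}{m^3}\dr^3\FT{D_3},\qquad
\Fp_2=\frac{\dr\FT{D_2}}{2m}+\frac{(r^2\dr^3+\dr^2)\FT{D_3}}{2m^3},\qquad
s_n=-\frac r2\frac{d\Fp_n}{dr}.
\end{equation}
The D-terms, with $\mathcal D_0=D_0(0)$, are
\begin{equation}\label{eq:Dterm}
\mathcal D_n=-\frac{4m}{15}\int d^3r\,r^2s_n=-\frac{2m}{3}\int d^3r\,r^2\Fp_n .
\end{equation}
Either criterion in Eq.~\eqref{eq:criteria} therefore implies $\mathcal D_n<0$.

It is useful to separate $t$-channel spins 0 and 2, as is done for the pion and the nucleon~\cite{Raman,RAB}. With $\Pi^{\mu\nu}=g^{\mu\nu}-\Delta^\mu\Delta^\nu/t$, the matrix element is $\frac13\Pi^{\mu\nu}\langle T^\alpha_\alpha\rangle$ plus a transverse traceless tensor. Equation~\eqref{eq:Breit} gives $\langle T^\alpha_\alpha\rangle=2mE[\theta_0+\hat Q_\Delta\theta_2]$, with
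\begin{equation}
\theta_0=\varepsilon_0+2\tau D_0,\qquad \theta_2=\varepsilon_2+2\tau D_3+\tfrac12D_2 .
\end{equation}
The tensor $\Pi^{\mu\nu}$ does not contribute to the five functions
\begin{equation}\label{eq:tensor}
a_0=\varepsilon_0-\tau D_0,\qquad a_2=\varepsilon_2-\tau D_3,\qquad D_2,\qquad\mathcal J_1,\qquad\mathcal J_3,
\end{equation}
which thus describe pure spin-2 exchange. The inverse relations are
\begin{equation}\label{eq:inverse}
3\varepsilon_0=\theta_0+2a_0,\quad 3\tau D_0=\theta_0-a_0,\quad
3\varepsilon_2=\theta_2+2a_2-\tfrac12D_2,\quad 3\tau D_3=\theta_2-a_2-\tfrac12D_2 .
\end{equation}

\section{GFFs from QCD}\label{sec:limits}

\subsection{Two-pion cut}\label{sec:pion}

The lowest singularity of the GFFs is the two-pion cut at $t=4M_\pi^2$. We treat it by the method used for the nucleon in Ref.~\cite{Cao}. The $\Omega^-$ is simpler, because isospin forbids a $\pi\Omega\Omega$ vertex and no Born singularity lies near the threshold.

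Consider $\pi(q_1)\Omega\to\pi(q_2)\Omega$, and set $\ell=(q_1+q_2)/2$, $k^2=t/4-M_\pi^2$ and $L^{\mu\nu}=\ell^\mu\ell^\nu+\frac13k^2\Pi^{\mu\nu}$. The pion matrix element of the EMT is $\frac13\Pi^{\mu\nu}\Theta_\pi+2L^{\mu\nu}A_\pi$. The scattering amplitude has the $t$-channel expansion
\begin{equation}\label{eq:amp}
\mathcal A=\mathcal S+L_{\mu\nu}\mathcal T^{\mu\nu}+(\text{spin}\geq4),
\end{equation}
with $\mathcal T^{\mu\nu}$ transverse and traceless. We write $\mathcal S=2mE[\mathcal S_0+\hat Q_\Delta\mathcal S_2]$. We expand $\mathcal T^{\mu\nu}$ as in Eq.~\eqref{eq:Breit} and call $\mathcal T_f$ its coefficient corresponding to the function $f$ in Eq.~\eqref{eq:tensor}.

The unitarity integral is $3k/(16\pi\sqrt t)$ times an angular average, and the average of $L^{\mu\nu}L_{\rho\sigma}\mathcal T^{\rho\sigma}$ is $\frac2{15}k^4\mathcal T^{\mu\nu}$. Below the four-pion threshold, the seven spectral functions are therefore
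\begin{equation}\label{eq:unitarity}
\IM\theta_n=\frac{3k}{16\pi\sqrt t}\,\Theta_\pi^*\mathcal S_n\quad(n=0,2),\qquad
\IM f=\frac{k^5}{20\pi\sqrt t}\,A_\pi^*\mathcal T_f\quad(f=a_0,a_2,D_2,\mathcal J_1,\mathcal J_3).
\end{equation}
The five spin-2 functions are suppressed by $k^4$ at threshold. In particular, $D_3$ has an S-wave cut and $D_2$ does not.

At leading order in the two-flavor chiral expansion for hyperons~\cite{Tiburzi}, $\Theta_\pi=t+2M_\pi^2$ and $A_\pi=1$~\cite{DL}. Chiral and crossing symmetry restrict the amplitude to
\begin{equation}\label{eq:LOamp}
\mathcal A=2m\big[c_1M_\pi^2+c_2\,q_1^0q_2^0+c_3\,q_1\cdot q_2+c_Q\,\hat Q^{ij}q_1^iq_2^j\big].
\end{equation}
The projections in Appendix~\ref{app:pion} then give
\begin{align}
\IM\theta_0&=\frac{3k(t+2M_\pi^2)}{16\pi m\sqrt t}\Big[c_1M_\pi^2-\frac{c_2k^2}{3}+c_3\Big(M_\pi^2-\frac t2\Big)\Big],&
\IM a_0&=\frac{c_2k^5}{20\pi m\sqrt t},\nonumber\\
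\IM\varepsilon_2&=-\frac{m\,c_Qk}{\pi t^{3/2}}\Big[\frac{(t+2M_\pi^2)^2}{96}-\frac{k^4}{60}\Big],&
\IM D_2&=\frac{m\,c_Qk^5}{10\pi t^{3/2}},\label{eq:LO}\\
\IM D_3&=\frac{m^3c_Qk}{\pi t^{5/2}}\Big[\frac{(t+2M_\pi^2)^2}{24}+\frac{2k^4}{15}\Big].\nonumber
\end{align}
The components $T^{0i}$ receive no contribution at this order. One constant, $c_Q$, controls all three quadrupole spectral functions. The nearby $\bar K\Xi$ threshold may slow the chiral expansion at physical masses, but Eq.~\eqref{eq:unitarity} does not rely on that expansion.

\subsection{Large momentum transfer}\label{sec:hard}

At large $Q$ the counting rules of perturbative QCD apply~\cite{LB,BL}. Up to logarithms, a baryon matrix element of the EMT falls as $\alpha_s^2/Q^2$ if it conserves hadron helicity, and at least one power faster if it does not. The explicit nucleon calculations of Ref.~\cite{Tong} follow this pattern.

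Take $\bm\Delta$ along $z$ and quantize the spin along the same axis. Equation~\eqref{eq:Breit} gives
\begin{equation}
\langle T^{xx}-T^{yy}\rangle=-4mE\tau\,(\hat Q^{xx}-\hat Q^{yy})D_2,\qquad
\langle T^{xx}+T^{yy}\rangle=-4mE\tau\,\big[D_0+\hat Q^{zz}(D_2+4\tau D_3)\big].
\end{equation}
These elements change the spin projection by $s'-s=0,\pm2$. Helicity conservation in the Breit frame means $s'=-s$, for which $s'-s$ is odd. Both elements are therefore $O(Q^{-3})$, and up to logarithms
\begin{equation}\label{eq:counting}
D_0,\,D_2=O(Q^{-6}),\qquad D_3=O(Q^{-8}).
\end{equation}
Below we need only the weaker statement $Q^7D_3\to0$. It would hold even without helicity suppression, because $\alpha_s(Q)\to0$.

\subsection{Heavy-quark limit}\label{sec:heavy}

We now raise the mass $m_q$ of the three valence quarks until $m_q\alpha_s^2\gg\Lambda_{\rm QCD}$. The $\Omega^-$ becomes a stable baryon of mass $m\simeq3m_q$, described at leading order by~\cite{BVR,Jia}
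\begin{equation}\label{eq:H}
H=\sum_a\frac{\bm k_a^2}{2m_q}-\kappa\sum_{a<b}\frac1{r_{ab}},\qquad\kappa=\tfrac23\alpha_s .
\end{equation}
Positions $\bm x_a$ and momenta $\bm k_a$ refer to the center of mass, so $[x_a^i,k_a^j]=\frac23i\delta^{ij}$. The ground state $\psi$ is positive and is invariant under rotations and permutations. Brackets in this subsection denote expectation values in $\psi$.

The stress consists of the quark momentum flux and the Maxwell stress of the color Coulomb field, as in the abelian case~\cite{JiLiu,Freese}. In a color singlet, $g^2T_a\cdot T_a=8\pi\kappa$ and $g^2T_a\cdot T_b=-4\pi\kappa$ for $a\neq b$. The field stress therefore splits into three neutral dipoles:
\begin{equation}\label{eq:NRstress}
T^{ij}(\bm x)=\sum_a\frac{\{p_a^i,\{p_a^j,\delta(\bm x-\bm x_a)\}\}}{4m_q}
+4\pi\kappa\sum_{a<b}\Big[\tfrac12\delta^{ij}(\nabla\phi_{ab})^2-\partial^i\phi_{ab}\,\partial^j\phi_{ab}\Big].
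\end{equation}
Here $\phi_{ab}=\phi_a-\phi_b$ and $\phi_a=1/(4\pi|\bm x-\bm x_a|)$, and self-energies are absorbed into $m_q$. We have omitted a spin term proportional to the convection current, which vanishes for real $\psi$. The divergence of the first sum is the Coulomb force density, and Gauss's law makes the second sum cancel it. Hence the stress is transverse, and $D_0$ follows from its trace.

In the Breit frame the anticommutators replace $\bm p_a$ by $\bm k_a$. With $e_a=e^{i\bm\Delta\cdot\bm x_a}$, the trace of the quark term is $(k_a^ie_ak_a^i+Q^2e_a/9)/m_q$. For the field term we use $\frac12(\nabla\phi)^2=\frac14\nabla^2\phi^2-\frac12\phi\nabla^2\phi$ and the Feynman-parameter formula
\begin{equation}
\int d^3x\,e^{i\bm\Delta\cdot\bm x}\phi_a\phi_b=\frac1{8\pi}\int_0^1\frac{du}{\mu}\,e^{i\bm\Delta\cdot[u\bm x_a+(1-u)\bm x_b]-\mu r_{ab}},\qquad\mu=Q\sqrt{u(1-u)} .
\end{equation}
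The trace equals $-Q^2D_0/2m$ for nonrelativistically normalized states. Each quark carries one third of the mass and of the spin. For $Q\ll m_q$ we thus obtain
\begin{align}
\varepsilon_0(t)&=2\mathcal J_1(t)=\langle e_1\rangle,\nonumber\\
D_0(t)&=-\frac{18}{Q^2}\Big\langle k_1^ie_1k_1^i+\frac{Q^2}{9}e_1-m_q\kappa\frac{e_1}{r_{12}}\Big\rangle
+\frac92m_q\kappa\int_0^1\frac{du}\mu\Big\langle e_1-e^{i\bm\Delta\cdot[u\bm x_1+(1-u)\bm x_2]-\mu r_{12}}\Big\rangle .\label{eq:Dheavy}
\end{align}
The quadrupole and octupole densities vanish at this order. The $1/Q^2$ pole cancels by the virial theorem, leaving the pure number
\begin{equation}\label{eq:D0heavy}
\mathcal D_0=3\langle k_1^i\bm x_1^2k_1^i\rangle-2+m_q\kappa\Big\langle\frac92r_{12}-\frac{3\bm x_1^2}{r_{12}}\Big\rangle .
\end{equation}
For hydrogen the same steps give $D=m_{\rm H}/m_e$, in agreement with Ref.~\cite{JiLiu}.

The corrections to Eq.~\eqref{eq:D0heavy} follow from the usual power counting. Hard, soft and ultrasoft gluons contribute $O(\alpha_s\ln\alpha_s)$, as photons do in hydrogen~\cite{JiLiu}. Nonperturbative fields couple through a polarizability $\chi\sim1/(m_q^3\alpha_s^4)$. They add an energy $\chi\Lambda_{\rm QCD}^4$ spread over a distance $1/\Lambda_{\rm QCD}$, which shifts $\mathcal D_0$ by $m\chi\Lambda_{\rm QCD}^2\sim\Lambda^2_{\rm QCD}/(m_q\alpha_s^2)^2$. Both corrections vanish as $m_q\to\infty$.

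\section{Positivity bound on the GFFs}\label{sec:bound}

The ANEC states that $\int dx^-\,T^{++}$ is a nonnegative operator~\cite{ANEC}. Dumitru and Noronha applied it to the Breit-frame EMT of the proton~\cite{DN}. Here we apply it to one-particle wave packets, in the manner of impact-parameter positivity bounds~\cite{Pobylitsa}.

Define the light-front helicity matrix $\mathbf A(\bm\Delta_\perp)=\langle p',\lambda'|T^{++}|p,\lambda\rangle/2(P^+)^2$ at $\Delta^+=0$, where $P=(p+p')/2$. By light-front boost invariance it depends only on $\bm\Delta_\perp$. For a wave packet with transverse profile $f_\lambda(\bm p_\perp)$, the ANEC reads $\int d^2p\,d^2p'\,f^\dagger(\bm p')\mathbf A(\bm p'-\bm p)f(\bm p)\geq0$. By Bochner's theorem,
\begin{equation}\label{eq:Bochner}
\mathbf A(\bm\Delta_\perp)=\int e^{i\bm\Delta_\perp\cdot\bm b}\,d\nu(\bm b),
\end{equation}
where $\nu$ is a positive semidefinite $4\times4$ matrix measure.

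For $\bm\Delta$ along $x$, the matrix $\mathbf A$ is related to the Breit frame by a Melosh rotation~\cite{Lee}:
\begin{equation}
\mathbf A=\frac{1}{2E^2}\,R\,\langle T^{00}+2T^{0z}+T^{zz}\rangle\,R,\qquad R=\exp\big(i\hat S^y\arctan\sqrt\tau\big).
\end{equation}
We insert Eq.~\eqref{eq:Breit} and expand, using $\varepsilon_0=1+t\langle r_0^2\rangle_{\rm mass}/6+\dots$ and $(\hat S^y)^2=\hat Q^{yy}+\frac54$. The term of order $\sqrt\tau$ cancels, and
\begin{gather}
\mathbf A=1-\tau\big[X+v\,\hat Q^{zz}-w\,(\hat Q^{xx}-\hat Q^{yy})\big]+O(Q^3),\\
X=\tfrac23m^2\langle r_0^2\rangle_{\rm mass}+\mathcal D_0-2,\qquad v=2\varepsilon_2(0)+1+D_2(0),\qquad w=2\varepsilon_2(0)-1-D_2(0),\nonumber
\end{gather}
where $\varepsilon_2(0)$ is the form factor at $t=0$. Rotating about $z$ and comparing with Eq.~\eqref{eq:Bochner} gives
\begin{equation}
m^2\!\int|\bm b|^2d\nu=X+v\,\hat Q^{zz},\qquad m^2\!\int(b^x+ib^y)^2d\nu=-w\,\hat S_+^2 .
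\end{equation}
Now $\hat Q^{zz}=\pm1$ and $\langle\frac32|\hat S_+^2|{-\frac12}\rangle=2\sqrt3$. Positivity gives $X\geq|v|$, and the Cauchy--Schwarz inequality for these two helicities gives $12w^2\leq X^2-v^2$. Therefore
\begin{equation}\label{eq:bound}
\mathcal D_0\;\geq\;2-\tfrac23m^2\langle r_0^2\rangle_{\rm mass}+\sqrt{v^2+12w^2}.
\end{equation}
This bound holds for every stable spin-3/2 hadron and does not depend on a spatial interpretation of the Breit frame.

The central values of Ref.~\cite{DA} are $m=1.657$~GeV, $\varepsilon_2(0)=-0.26$ and $D_2(0)=-0.40$, for which the square root is $3.88$. Their mass radius of $0.551$~fm then requires $\mathcal D_0\geq-8.4$. Conversely, their $\mathcal D_0=-1.93$ requires a mass radius of at least $0.41$~fm. These forward values pass the test.

\section{Mechanical properties}\label{sec:mech}

\subsection{Large distances}

For $r>0$ a dispersion relation gives $\FT f=(4\pi^2r)^{-1}\int dt\,e^{-r\sqrt t}\,\IM f(t)$, so the threshold controls the tail. Inserting Eq.~\eqref{eq:unitarity}, with $\sqrt t\simeq2M_\pi+k^2/M_\pi$, we find
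\begin{equation}
\FT{\theta_n}\simeq\frac{3\sqrt{M_\pi}}{64\pi^{5/2}}\,\big(\Theta_\pi\mathcal S_n\big)_{t=4M_\pi^2}\,\frac{e^{-2M_\pi r}}{r^{5/2}} .
\end{equation}
The spin-2 functions are smaller by $1/r^2$. In Eqs.~\eqref{eq:Fn} and~\eqref{eq:inverse} we may therefore drop them and set $\tau\to-M_\pi^2/m^2$ and $\dr\to-2M_\pi/r$. This gives $\varepsilon_0(r)\simeq m\FT{\theta_0}/3$, $\varepsilon_2(r)\simeq-4M_\pi^2\FT{\theta_2}/3m$ and $\Fp_n\simeq s_n/(M_\pi r)$, with
\begin{equation}\label{eq:ratios}
\varepsilon_0:s_0:p_0\to1:1:-\tfrac23,\qquad
\varepsilon_2:s_2:s_3:p_2:p_3\to1:-1:2:\tfrac23:-\tfrac43 .
\end{equation}
The corrections are of relative order $1/r$. The only further assumption is that the threshold values of $\Theta_\pi\mathcal S_n$ do not vanish accidentally. For $n=2$ at leading order this means $c_Q\neq0$. Two numbers thus fix the tails of all eight distributions, and neither criterion in Eq.~\eqref{eq:criteria} can hold for both $n=2$ and $n=3$.

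At leading chiral order the opposite signs persist for every value of $M_\pi r$. In Eq.~\eqref{eq:LO}, the functions $\IM D_2$, $\IM D_3$ and $-\IM\varepsilon_2$ all have the sign of $c_Q$, because $k^2\leq t/4$. For $y=e^{-x}/r$ with $x=r\sqrt t$, the kernels in Eq.~\eqref{eq:Fn} are
\begin{equation}
-\dr y=\frac{1+x}{r^3e^{x}},\qquad
-r^2\dr^3y=\frac{15+15x+6x^2+x^3}{r^5e^{x}},\qquad
-(r^2\dr^3+\dr^2)y=\frac{12+12x+5x^2+x^3}{r^5e^{x}} .
\end{equation}
Each is positive and decreasing in $r$, and $\dr^2y>0$. Hence $\varepsilon_2(r)$, $\Fp_3$ and $s_3$ have the sign of $c_Q$, while $\Fp_2$ and $s_2$ have the opposite sign. In the chiral limit, which was studied for the nucleon in Ref.~\cite{ADGP}, the integrals are elementary:
\begin{equation}\label{eq:chiral}
\big(\varepsilon_2,\,\Fp_2,\,\Fp_3\big)=\frac{3c_Q}{128\pi^3r^7}\,(21,\,-25,\,56),\qquad\frac{s_2}{s_3}=-\frac{25}{56}.
\end{equation}

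The outer signs found in Ref.~\cite{DA} are those of Eq.~\eqref{eq:ratios} with $\varepsilon_2>0$. The negative $n=2$ component was read there as a local instability, but it must accompany a positive $n=3$ tail. The normal force itself is $\Fp_0+\hat Q^{rr}(\Fp_2+\Fp_3)$~\cite{PP}, and $\hat Q^{rr}$ has eigenvalues $\pm1$. It points outward for all polarizations precisely when $\Fp_0>|\Fp_2+\Fp_3|$, whatever the signs of the separate quadrupole terms.

\subsection{Short distances}

Let $h(Q)=Q^7D_3(-Q^2)$ be bounded and have a limit $h_\infty$ at large $Q$. We apply Eq.~\eqref{eq:Fn} to the Fourier integral and use $\dr^3j_0(Qr)=-Q^3j_3(Qr)/r^3$. With $x=Qr$,
\begin{equation}\label{eq:F3}
\Fp_3(r)=\frac1{2\pi^2m^3}\int_0^\infty dx\,\frac{j_3(x)}{x^2}\,h(x/r).
\end{equation}
The kernel is absolutely integrable. Its integral is $1/15$, because $j_3/x^2=-(j_2/x^2)'$. Since $h(0)=0$, dominated convergence gives $\Fp_3(\infty)=0$ and $\Fp_3(0^+)=h_\infty/(30\pi^2m^3)$. Integrating the last relation in Eq.~\eqref{eq:Fn} and using Eq.~\eqref{eq:counting}, we obtain
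\begin{equation}\label{eq:sumrule}
\int_0^\infty\frac{dr}{r}\,s_3(r)=\frac{1}{60\pi^2m^3}\lim_{Q\to\infty}Q^7D_3(-Q^2)=0 .
\end{equation}
Thus $s_3(r)$ takes both signs unless it vanishes identically. In that case $\FT{D_3}$ is a polynomial in $r^2$ that decays at infinity, so $D_3\equiv0$. The criterion $s_3>0$ cannot hold for the $\Omega^-$ or for any other spin-3/2 baryon.

The positive $s_3$ of Ref.~\cite{DA} comes from the extrapolation. There $D_3$ contains $tF_{2,1}/24m^2$, and $F_{2,1}$ is fitted with the power $p=4.21(5)$. Then $h$ grows like $Q^{0.58}$, and Eq.~\eqref{eq:F3} gives $\Fp_3\propto r^{-0.58}$ at the center, where it must vanish.

As an illustration, take $D_3=D_3(0)(1-t/\Lambda^2)^{-4}$, which obeys Eq.~\eqref{eq:counting}. It gives $\Fp_3\propto re^{-\Lambda r}$, $s_3\propto r(\Lambda r-1)e^{-\Lambda r}$ and $\mathcal D_3=-5\Lambda^2D_3(0)/3m^2$. The values $D_3(0)=0.66$ and $\mathcal D_3=-1.00$ of Ref.~\cite{DA} then place the node at about $0.12$~fm, close to the Compton wavelength. This position depends on the ansatz, but the existence of a node does not.

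The small $n=2$ mechanical radius of Ref.~\cite{DA}, $0.111(29)$~fm, also needs a different reading. By Eq.~\eqref{eq:Dterm}, its square is proportional to $\mathcal D_2$, which is found there to be $0.001(3)$. It therefore reflects a cancellation in $\int d^3r\,r^2\Fp_2$ and does not show that the force is localized.

\subsection{Sign of the D-term}

It remains to test the monopole criteria. Although the three-body wave function is not known in closed form, the sign of Eq.~\eqref{eq:D0heavy} can be established rigorously. In units $m_q=\kappa=1$, define $C^{ij}=\sum_ax_a^i\,\partial\psi/\partial x_a^j$. Appendix~\ref{app:Coulomb} proves the identity
\begin{equation}\label{eq:identity}
\mathcal D_0=2+4\langle r_{12}\rangle-\frac13\int\big[(\tr C)^2-\tr C^2\big],
\end{equation}
where the integral runs over the six internal coordinates. It also proves that $\langle r_{12}\rangle>1.83$ and that the integral is less than $15/2$. Consequently,
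\begin{equation}\label{eq:main}
\lim_{m_q\to\infty}\mathcal D_0>6.8 .
\end{equation}
Evaluating Eq.~\eqref{eq:identity} with the variational function of Appendix~\ref{app:Coulomb} gives the estimate $\mathcal D_0\approx73/8\approx9.1$.

By Eq.~\eqref{eq:Dterm}, both $s_0$ and $\Fp_0$ are negative in part of this stable baryon. The condition $\Fp_0>|\Fp_2+\Fp_3|$ then fails as well. With two degenerate heavy flavors, the spin-1/2 ground state has the same spatial wave function and the same limiting D-term. The criteria~\eqref{eq:criteria} are therefore not necessary for stability in QCD, either for spin 3/2 or for spin 1/2.

Equation~\eqref{eq:main} does not decide the sign at the strange-quark mass, and its corrections need not be small for charm or bottom. If the negative value of Ref.~\cite{DA} is correct and $\mathcal D_0$ is continuous in $m_q$, the D-term passes through zero at a finite quark mass. Table~\ref{tab:compare} collects the comparison.

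\begin{table}[!htb]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline\hline
Quantity & QCD sum rules~\cite{DA} & This work\\
\hline
Tail of $\varepsilon_n$, $p_n$, $s_n$ & $e^{-\Lambda r}$ with $\Lambda\gtrsim1.1$ GeV & $r^{-5/2}e^{-2M_\pi r}$\\
$s_2$ against $s_3$ & mirror pattern observed & $s_2/s_3\to-1/2$\\
$\Fp_3$ at $r\to0$ & diverges for the fitted form & vanishes\\
$s_3(r)$ & positive & changes sign\\
Monopole criteria & general validity left open & violated at large $m_q$\\
Constraint on $\mathcal D_0$ & $\mathcal D_0<0$, conjectural & Eq.~\eqref{eq:bound}\\
\hline
\end{tabular}
\caption{Mechanical properties of the $\Omega$ baryon in the sum rule analysis and in this work.}
\label{tab:compare}
\end{table}

\section{Conclusion}\label{sec:con}

We have studied the GFFs of the $\Omega$ baryon without a hadronic model or a fit. Unitarity gives the threshold behavior of all seven spectral functions and fixes the large-distance ratios of the energy, pressure and shear force distributions. The two quadrupole stress components have opposite signs there, so a negative $n=2$ component does not signal an instability. The QCD counting rules imply a sum rule that forces $s_3(r)$ to change sign, which corrects the existing determination.

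In the heavy-quark limit we expressed the leading GFFs through the Coulomb wave function and proved that $\mathcal D_0>6.8$. The bound is rigorous for the Coulomb problem, and its application to QCD rests on standard nonrelativistic power counting. It shows that the local stability criteria are not universal for baryons. The ANEC supplies a constraint that is universal, Eq.~\eqref{eq:bound}.

Future parametrizations of spin-3/2 GFFs should satisfy Eqs.~\eqref{eq:unitarity}, \eqref{eq:bound} and~\eqref{eq:sumrule}. The sign of the D-term of the physical $\Omega^-$ remains to be settled. A lattice calculation at several valence masses could settle it and locate the zero crossing, if there is one.

\appendix

\section{Two-pion projections}\label{app:pion}

Insert $q_{1,2}=\ell\pm\Delta/2$ into Eq.~\eqref{eq:LOamp}. Then $q_1\cdot q_2=M_\pi^2-t/2$, $q_1^0q_2^0=\ell_0^2$, and the last structure is $\hat Q^{ij}\ell^i\ell^j-m^2\hat Q_\Delta/4$. The angular average of $\ell^\mu\ell^\nu$ is $-k^2\Pi^{\mu\nu}/3$, and $\Pi^{ij}\hat Q^{ij}=-m^2\hat Q_\Delta/t$. With $E\simeq m$,
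\begin{equation}
\mathcal S_0=\frac1m\Big[c_1M_\pi^2-\frac{c_2k^2}{3}+c_3\Big(M_\pi^2-\frac t2\Big)\Big],\qquad
\mathcal S_2=-m\,c_Q\,\frac{t+2M_\pi^2}{6t}.
\end{equation}
The spin-2 part is the transverse traceless projection of the coefficient of $\ell\ell$. For $\bm\Delta$ along $z$, it has $\mathcal T^{0i}=0$ and
\begin{equation}
\mathcal T^{00}=\frac43m\,c_2+\frac{2m^3c_Q}{3t}\hat Q_\Delta,\qquad
\mathcal T^{xx}-\mathcal T^{yy}=2m\,c_Q(\hat Q^{xx}-\hat Q^{yy}).
\end{equation}
Comparison with Eq.~\eqref{eq:Breit}, together with tracelessness, gives $\mathcal T_{a_0}=c_2/m$ and $\mathcal T_{D_2}=2\mathcal T_{a_2}=2mc_Q/t$. Equations~\eqref{eq:unitarity} and~\eqref{eq:inverse} then yield Eq.~\eqref{eq:LO}.

The chiral limit can be checked directly in coordinate space. With the Euclidean propagator $G(x)=1/(4\pi^2x^2)$, the baryon at $\bm z=0$ changes the correlator of each pion by $c_Q\int dz_4\,\hat Q^{ij}\partial_iG(x-z)\,\partial_jG(y-z)$. In units of $c_Q\hat Q^{rr}/(1024\pi^3r^7)$, this gives $\langle(\nabla\pi)^2\rangle=448$, $\langle(\partial_4\pi)^2\rangle=112$ and $\langle(\partial_r\pi)^2\rangle=528$. Hence $T^{00}=\frac12(448-112)=168$ and $T^{rr}=528-\frac12(448+112)=248$ per pion. For three pions these values reproduce $\varepsilon_2$ and $\Fp_2+\Fp_3$ in Eq.~\eqref{eq:chiral}.

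\section{D-term of the three-quark Coulomb state}\label{app:Coulomb}

Set $m_q=\kappa=1$ and introduce the Jacobi vectors $\bm\xi_1=(\bm x_1-\bm x_2)/\sqrt2$ and $\bm\xi_2=\sqrt{3/2}\,\bm x_3$. Let $\vec\varrho=(\bm\xi_1,\bm\xi_2)$, so that $\varrho^2=\sum_a\bm x_a^2$. Then $H=-\frac12\nabla^2-W$ in six dimensions, with $W=\sum_{a<b}1/r_{ab}$, and $H\psi=-B\psi$. The ground state has square-integrable second derivatives and decays exponentially, which justifies the integrations by parts below. Define
\begin{equation}
K=\int\varrho^2|\nabla\psi|^2,\qquad K_r=\int(\vec\varrho\cdot\nabla\psi)^2=\int(\tr C)^2\leq K,\qquad U=\langle\varrho^2W\rangle .
\end{equation}
The matrix $C^{ij}=\sum_{\alpha=1}^2\xi_\alpha^i\,\partial\psi/\partial\xi_\alpha^j$ has rank at most two. It is symmetric because $\psi$ has zero angular momentum.

\emph{Virial identities.} Multiply the Schr\"odinger equation by $\varrho^2\psi$ and integrate. Since $\nabla^2\varrho^2=12$,
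\begin{equation}\label{eq:v1}
K=6+2U-2B\langle\varrho^2\rangle .
\end{equation}
Next multiply by $Z\cdot\nabla\psi+\frac12(\nabla\cdot Z)\psi$, with $Z=\varrho^2\vec\varrho$. This gives $\int\partial_iZ_j\,\partial_i\psi\,\partial_j\psi-\frac14\langle\nabla^2\nabla\cdot Z\rangle=-\langle Z\cdot\nabla W\rangle$. Here $\nabla\cdot Z=8\varrho^2$, and $W$ is homogeneous of degree $-1$, so
\begin{equation}\label{eq:v2}
K+2K_r-24=U .
\end{equation}

\emph{Proof of Eq.~\eqref{eq:identity}.} We have $\bm x_a=\sqrt{2/3}\,n_a^\alpha\bm\xi_\alpha$ and $\bm k_a=-i\sqrt{2/3}\,n_a^\alpha\nabla_\alpha$, where the $n_a$ are planar unit vectors at $120^\circ$. They obey $\sum_an_a^\alpha n_a^\beta n_a^\gamma n_a^\delta=\frac38(\delta^{\alpha\beta}\delta^{\gamma\delta}+\delta^{\alpha\gamma}\delta^{\beta\delta}+\delta^{\alpha\delta}\delta^{\beta\gamma})$. Therefore
\begin{equation}
3\langle k_1^i\bm x_1^2k_1^i\rangle=\sum_a\int\bm x_a^2|\bm k_a\psi|^2=\frac16\Big(K+2\int\tr C^2\Big).
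\end{equation}
Also $\bm x_1^2+\bm x_2^2=(\varrho^2+r_{12}^2)/3$, so the last term of Eq.~\eqref{eq:D0heavy} equals $4\langle r_{12}\rangle-U/6$. Eliminating $U$ with Eq.~\eqref{eq:v2} gives Eq.~\eqref{eq:identity}.

\emph{Bounds on $B$.} Following Hall and Post~\cite{HallPost}, write $H=\sum_{a<b}h_{ab}$, with $h_{ab}=\frac23\bm p_{ab}^2-1/r_{ab}$ and $\bm p_{ab}=(\bm k_a-\bm k_b)/2$. Each $h_{ab}$ has the levels $-3/(8n^2)$, so $B\leq9/8$. For the trial function $e^{-\beta\varrho}$, the hyperangular average of $W$ is $8\sqrt2/(\pi\varrho)$ and the energy is $\beta^2/2-16\sqrt2\,\beta/(5\pi)$. Minimizing over $\beta$, we find
\begin{equation}
\frac{33}{32}<\frac{256}{25\pi^2}\leq B\leq\frac98 .
\end{equation}

\emph{Bound on $\langle r_{12}\rangle$.} The virial theorem gives $\langle\bm p_{12}^2\rangle=B/2\leq9/16$. For $\lambda>0$, the ground-state energy of $\bm p^2+\lambda r$ is $a\lambda^{2/3}$, where $-a=-2.338\ldots$ is the first zero of the Airy function. Optimizing over $\lambda$ gives $\langle r_{12}\rangle^2\langle\bm p_{12}^2\rangle\geq4a^3/27$. Hence $\langle r_{12}\rangle>1.83$.

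\emph{Bound on the integral.} The function $\varphi=\xi_1^z\psi$ obeys $\langle\varphi|H+B|\varphi\rangle=\frac12\langle|\nabla\xi_1^z|^2\rangle=\frac12$ and has squared norm $\langle\varrho^2\rangle/6$. It is odd under $\bm\xi_1\to-\bm\xi_1$, and so it is orthogonal to the ground state of $h_{12}$. Its mean energy is thus at least $-\frac3{32}-2\cdot\frac38=-\frac{27}{32}$. It follows that
\begin{equation}
\langle\varrho^2\rangle\leq\frac{3}{B-27/32},\qquad 2B\langle\varrho^2\rangle\leq\frac{6B}{B-27/32}<33,
\end{equation}
where the last step uses $B>33/32$. Equations~\eqref{eq:v1} and~\eqref{eq:v2} give $K+4K_r=42+2B\langle\varrho^2\rangle<75$, and so $K_r<15$. A symmetric matrix of rank at most two satisfies $\tr C^2\geq\frac12(\tr C)^2$. The integral in Eq.~\eqref{eq:identity} is therefore at most $K_r/2<15/2$, and
\begin{equation}
\mathcal D_0>2+4\times1.83-\tfrac52>6.8 .
\end{equation}
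For the optimal trial function, $\langle r_{12}\rangle=2$, $K_r=21/2$ and $\int\tr C^2=63/8$. These give the estimate $73/8$ quoted in the text.

\end{document}
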